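\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Rank}{Rank}

\begin{document}

\title[Resolvents of hypoelliptic Ornstein-Uhlenbeck operators]{An elementary approach to the resolvents of hypoelliptic Ornstein-Uhlenbeck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hypoelliptic Ornstein-Uhlenbeck operators on the $L^2$ space of their invariant measure. Ottobre, Pavliotis and Pravda-Starov proved that, when such an operator is non-normal, its resolvent grows faster than any power along all the half-lines of an explicit open sector. We give a short proof which covers the elliptic and degenerate cases together and uses no microlocal analysis. An average over a torus finds the point at which the quasimodes concentrate, and the quasimodes are obtained by taking primitives of polynomials. The other two theorems of these authors, a resolvent estimate near the imaginary axis and the exponential return to equilibrium, are proved in the same setting.
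\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ornstein-Uhlenbeck operators}
Let $Q$ and $B$ be real $n\times n$ matrices, with $Q=Q^T\geq 0$, and let
\begin{equation}\label{P}
P=\frac12\Tr(Q\nabla_x^2)+\langle Bx,\nabla_x\rangle,\quad x\in\R^n.
\end{equation}
We write $\langle a,b\rangle=\sum_j a_jb_j$ for the bilinear product and $(a,b)=\langle a,\overline b\rangle$ for the Hermitian product on $\CC^n$. Two assumptions are in force throughout; see \cite[Section~1.1]{OPP} for their equivalent forms. First, $P$ is hypoelliptic, which means that the Kalman condition
\begin{equation}\label{kalman}
\Rank[Q^{\frac12},BQ^{\frac12},\dots,B^{k_0}Q^{\frac12}]=n
\end{equation}
holds for some integer $0\leq k_0\leq n-1$. We take $k_0$ minimal and put
$$\delta=\frac1{2k_0+1}.$$
Second, $P$ has an invariant probability measure $\mu$, which means that the eigenvalues of $B$ have negative real parts. Then $\mu$ is the centered Gaussian measure with positive definite covariance
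\begin{equation}\label{Qinf}
Q_\infty=\int_0^{+\infty}e^{sB}Qe^{sB^T}ds.
\end{equation}
We regard $P$ as a closed operator on $L^2_\mu=L^2(\R^n,d\mu)$, with domain $D(P)=\{u\in L^2_\mu: Pu\in L^2_\mu\}$, and we set $\|(P-z)^{-1}\|=+\infty$ when $z$ lies in its spectrum.

This spectrum was determined by Metafune, Pallara and Priola \cite{MPP}. The size of the resolvent was studied by Ottobre, Pavliotis and Pravda-Starov in \cite{OPP}, an article containing four theorems. Two of them state that the resolvent blows up along half-lines, in the non-normal elliptic case (Theorem~2.4) and in the degenerate case (Theorem~2.5). The third bounds the resolvent near the imaginary axis (Theorem~2.6), and the fourth gives the rate of return to equilibrium (Theorem~2.7). They are deduced from microlocal results on quadratic and semiclassical operators \cite{HPS,OPP12,duke,PS11,Z}.

The aim of this note is to prove these four theorems in full, by elementary means. Our main contribution is a common proof of the two blow-up results (Theorem~\ref{blow}). The other two statements (Theorems~\ref{bound} and~\ref{return}) follow from known ideas, which are credited below. Apart from linear algebra and basic operator theory, we only take for granted the standard facts on Hermite polynomials and on the Fock space that are recalled in the text.

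\subsection{Setting of the proofs}
The Fock space $\F$ of Bargmann \cite{B} is the Hilbert space of entire functions on $\CC^n$ such that
$$\|f\|^2=\pi^{-n}\int_{\CC^n}|f(w)|^2e^{-|w|^2}dw<+\infty,$$
where $dw$ is the Lebesgue measure. The monomials $w^\alpha/\sqrt{\alpha!}$ form an orthonormal basis, so that $\F$ is the orthogonal sum of the spaces $\F_\ell$ of homogeneous polynomials of degree $\ell\geq0$. Unitary changes of variables preserve the norm and the degree.

We attach to $P$ the real matrix and the holomorphic vector field
\begin{equation}\label{M}
M=-Q_\infty^{-\frac12}BQ_\infty^{\frac12},\qquad V=\langle Mw,\nabla_w\rangle,\qquad D(V)=\{f\in\F:Vf\in\F\}.
\end{equation}
The eigenvalues of $M$ have positive real parts. Integrating the derivative of the integrand in \eqref{Qinf} gives $BQ_\infty+Q_\infty B^T=-Q$, that is,
\begin{equation}\label{lyap}
M+M^*=Q_\infty^{-\frac12}QQ_\infty^{-\frac12}\geq0,
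\end{equation}
where $M^*=M^T$. In particular, $\|e^{-tM}\|\leq1$ for $t\geq0$. We check in Lemma~\ref{model} that $P$ is unitarily equivalent to $-V$, and that $V$ is the orthogonal sum of its restrictions $V_\ell$ to the spaces $\F_\ell$.

This model is well known. It expresses the fact that the Ornstein-Uhlenbeck semigroup is a second quantized operator (Chojnowska-Michalik and Goldys \cite{CG}), and we use it in the form given by Aleman and Viola \cite{AV1}. Section~\ref{main} derives the theorems from the model and from two lemmas on the matrix $M$. The three lemmas are proved in Section~\ref{elements}.

\section{Statement and proof of the main results}\label{main}

\subsection{Spectral instabilities}
Following \cite{OPP}, we introduce the quadratic form on $\R^{2n}$,
\begin{equation}\label{q}
q(x,\xi)=\frac12|Q^{\frac12}\xi|^2+\frac18|Q^{\frac12}Q_\infty^{-1}x|^2-i\Big\langle\Big(\frac12QQ_\infty^{-1}+B\Big)x,\xi\Big\rangle.
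\end{equation}
When $Q$ is positive definite, $m_-$ and $m_+$ denote the minimum and the maximum of $\im q$ on the ellipsoid $\{\re q=1\}$. For $\kappa=\frac12\Tr(B)$, the two cases of the next statement are Theorems~2.4 and~2.5 of \cite{OPP}.

\begin{theorem}\label{blow}
Let $P$ be a hypoelliptic Ornstein-Uhlenbeck operator \eqref{P} with invariant measure $\mu$, and let $z\in\CC$. Assume that one of the following conditions holds:
\begin{itemize}
\item[$(i)$] $Q$ is positive definite, $[Q_\infty^{-1}Q,B^T]\neq0$, and $z=1+i\lambda$ with $m_-<\lambda<m_+$;
\item[$(ii)$] $\det Q=0$ and $\re z>0$.
\end{itemize}
Then
$$\forall\kappa\in\CC,\ \forall N\in\N,\quad \lim_{t\to+\infty}t^{-N}\big\|(P+\kappa+tz)^{-1}\big\|_{\mathcal L(L^2_\mu)}=+\infty.$$
\end{theorem}

In \cite{OPP}, case $(i)$ is obtained from Pravda-Starov's theorem on the pseudospectrum of elliptic quadratic operators \cite[Theorem~2.2.1]{duke}; the recent work \cite{PS26} on sectors of analyticity refers to the same derivation. Case $(ii)$ is treated separately, by finding a point where a Poisson bracket is negative and applying the semiclassical quasimode theorem of Zworski \cite{Z}, which goes back to H\"ormander \cite{H} and Davies \cite{D}.

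Our quasimodes are of the same Gaussian type. The scheme of starting in the kernel of the linearized operator, and correcting by means of its surjectivity, is also known: see Borthwick and Uribe \cite{BU} for Berezin-Toeplitz operators. For the vector field $V$ this scheme is exact and explicit, and requires no eikonal equation, cutoff or symbolic calculus. What makes it sufficient on every half-line, in both cases, is the averaging argument of Lemma~\ref{point}, which we have not met in earlier work on this problem.

\begin{proof}
Lemma~\ref{point} provides $v\in\CC^n$ such that
\begin{equation}\label{v}
(Mv,v)=z,\qquad |M^*v|<|Mv|.
\end{equation}
In particular $n\geq2$. For $t>0$, the translation
$$(W_tf)(w)=e^{\sqrt t\,(w,v)-\frac t2|v|^2}f(w-\sqrt t\,v)$$
is unitary on $\F$, by a change of variables. It satisfies $W_t^{-1}wW_t=w+\sqrt t\,v$ and $W_t^{-1}\nabla_wW_t=\nabla_w+\sqrt t\,\overline v$. Since $(Mv,v)=z$, we obtain on entire functions the identity
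\begin{equation}\label{conj}
W_t^{-1}(V-\kappa-tz)W_t=\sqrt t\,L+(V-\kappa),\qquad L=\langle Mv,\nabla_w\rangle+(w,M^*v).
\end{equation}

Choose orthonormal coordinates on $\CC^n$ in which $Mv=(a,0,\dots,0)$ and $M^*v=(\overline b,c,0,\dots,0)$, with $a>0$, $b\in\CC$ and $c\geq0$. Then $L=a\partial_{w_1}+bw_1+cw_2$, and $L$ annihilates the Gaussian
$$g(w)=e^{-\frac12\langle Sw',w'\rangle},\qquad w'=(w_1,w_2),\qquad S=\frac1a\begin{pmatrix}b&c\\c&-\overline b\end{pmatrix}.$$
We have $S^*S=r^2I$ with $r=|M^*v|/|Mv|<1$, so $|g(w)|^2\leq e^{r|w|^2}$. The space
$$\mathscr G=\{pg:\ p\text{ a polynomial in }w\}$$
is therefore contained in $\F$. It is stable under $V$. Moreover $L(pg)=a(\partial_{w_1}p)g$, and $L$ maps $\mathscr G$ onto itself because every polynomial has a polynomial primitive in $w_1$.

We can thus choose $u_0,u_1,\ldots\in\mathscr G$, independent of $t$, such that
$$u_0=g,\qquad Lu_{j+1}=-(V-\kappa)u_j.$$
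Fix $J\in\N$ and let $f_t=\sum_{j=0}^Jt^{-j/2}u_j$. When \eqref{conj} is applied to $f_t$, the sum telescopes:
$$(V-\kappa-tz)W_tf_t=t^{-J/2}\,W_t(V-\kappa)u_J.$$
Hence $W_tf_t\in D(V)$, and the right-hand side has norm $O(t^{-J/2})$, while $\|W_tf_t\|=\|f_t\|\to\|g\|>0$. As $P+\kappa+tz$ is unitarily equivalent to $-(V-\kappa-tz)$, there is $c_J>0$ such that $\|(P+\kappa+tz)^{-1}\|\geq c_Jt^{J/2}$ for all large $t$. It remains to take $J>2N$.
\end{proof}

\subsection{Resolvent estimates}
The next statement is Theorem~2.6 of \cite{OPP}. It is derived there from the global subelliptic estimate of \cite{PS11}, in the version with a spectral parameter given in \cite{OPP12}. Hitrik, Pravda-Starov and Viola \cite{HPV} later simplified the proof of that subelliptic estimate, by integrating short-time bounds for the semigroup after an FBI transform. We borrow their idea of integrating in time. Here it only has to be applied to the matrices $V_\ell$, and a Neumann series takes care of the low degrees.

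\begin{theorem}\label{bound}
Let $P$ be a hypoelliptic Ornstein-Uhlenbeck operator \eqref{P} with invariant measure $\mu$, and let $z_0=1-\frac12\Tr(B)$. There exist $c,C>0$ such that
$$\Gamma=\Big\{z\in\CC:\ \re z\leq z_0-\frac12,\ |\re z-z_0|\leq c|z-z_0|^{\frac1{2k_0+1}}\Big\}$$
is contained in the resolvent set of $P$, and
$$\forall z\in\Gamma,\quad \|(P-z)^{-1}\|_{\mathcal L(L^2_\mu)}\leq C|z-z_0|^{-\frac1{2k_0+1}}.$$
Moreover, $\|(P-z)^{-1}\|_{\mathcal L(L^2_\mu)}\leq(\re z)^{-1}$ when $\re z>0$. In particular, this norm is at most $(\re z+\frac12\Tr(B))^{-1}$ when $\re z>-\frac12\Tr(B)$.
\end{theorem}

\begin{proof}
The last two assertions hold because $P$ generates a contraction semigroup (Lemma~\ref{model}) and $\Tr(B)<0$.

Let $\nu\in\R$ with $|\nu|\geq1$. Lemma~\ref{model} gives $\|V_\ell\|\leq K\ell$ for a constant $K>0$. If $\ell\leq|\nu|/(2K)$, a Neumann series shows that $\|(V_\ell+i\nu)^{-1}\|\leq2/|\nu|$. If $\ell>|\nu|/(2K)$, Lemmas~\ref{model} and~\ref{decay} show that the Laplace transform of $e^{-tV_\ell}$ converges at $i\nu$, and that
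$$\|(V_\ell+i\nu)^{-1}\|\leq\int_0^{+\infty}\|e^{-tM}\|^\ell dt\leq C_0\ell^{-\delta}\leq C_0(2K)^\delta|\nu|^{-\delta}.$$
These bounds are uniform in $\ell$. Hence $i\nu$ is in the resolvent set of $P$, and
\begin{equation}\label{axis}
\|(P-i\nu)^{-1}\|\leq C_1|\nu|^{-\delta},\qquad |\nu|\geq1.
\end{equation}

Now let $0<c\leq\frac14$, $z\in\Gamma$ and $R=|z-z_0|$. From $\frac12\leq|\re z-z_0|\leq cR^\delta$ we get $R\geq R^\delta\geq2$, and then
$$|\im z|\geq R-cR^\delta\geq\frac R2\geq1,\qquad |\re z|\leq z_0+cR^\delta\leq(2z_0+1)cR^\delta.$$
By \eqref{axis}, $\|(P-i\im z)^{-1}\|\leq2C_1R^{-\delta}$. If $c$ is so small that $4C_1(2z_0+1)c\leq1$, a second Neumann series inverts $P-z$ and gives $\|(P-z)^{-1}\|\leq4C_1R^{-\delta}$.
\end{proof}

\subsection{Exponential return to equilibrium}
For completeness we include Theorem~2.7 of \cite{OPP}. The argument is the one of Aleman and Viola \cite{AV1}; see also Arnold, Schmeiser and Signorello \cite{ASS}.

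\begin{theorem}\label{return}
Let $P$ be a hypoelliptic Ornstein-Uhlenbeck operator \eqref{P} with invariant measure $\mu$, and let $0\leq\tau<\min_{\lambda\in\sigma(B)}\re(-\lambda)$. There exists $C>0$ such that
$$\forall t\geq0,\ \forall u\in L^2_\mu,\quad \Big\|e^{tP}u-\int_{\R^n}u\,d\mu\Big\|_{L^2_\mu}\leq Ce^{-\tau t}\|u\|_{L^2_\mu}.$$
\end{theorem}

\begin{proof}
Integration against $\mu$ is the orthogonal projection onto the constants, which correspond to $\F_0$, and $V_0=0$. By Lemma~\ref{model}, the operator on the left-hand side has norm $\sup_{\ell\geq1}\|e^{-tM}\|^\ell=\|e^{-tM}\|$. This is $O(e^{-\tau t})$ because $-M$ is similar to $B$.
\end{proof}

\section{Elements of proof}\label{elements}

We now prove the three lemmas used above. They are independent of one another.

\subsection{Reduction to the vector field $V$}
As said in the introduction, this reduction is known. The computation of the norm by singular values is taken from \cite{AV1}.

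\begin{lemma}\label{model}
There is a unitary map $U:L^2_\mu\to\F$ such that $U1=1$ and
$$UPU^{-1}=-V=-\bigoplus_{\ell\geq0}V_\ell,$$
with equality of domains. With $K=\sum_{j,k}|M_{jk}|$, we have
$$\|V_\ell\|\leq K\ell,\qquad \|e^{-tV_\ell}\|=\|e^{-tM}\|^\ell,\quad t\geq0.$$
In particular, $P$ generates the contraction semigroup $e^{tP}=U^{-1}\big(\bigoplus_\ell e^{-tV_\ell}\big)U$.
\end{lemma}

\begin{proof}
In the variable $y=Q_\infty^{-1/2}x$, the measure $\mu$ is the standard Gaussian measure, and the formal adjoint of $\partial_j=\partial_{y_j}$ is $\partial_j^*=y_j-\partial_j$. By \eqref{M} and \eqref{lyap},
$$P=\frac12\Tr\big((M+M^T)\nabla_y^2\big)-\langle My,\nabla_y\rangle=-\sum_{j,k}M_{jk}\partial_k^*\partial_j.$$
The Hermite polynomials $H_\alpha=(\partial^*)^\alpha1$ form an orthogonal basis of $L^2_\mu$, with $\|H_\alpha\|^2=\alpha!$ and $\partial_jH_\alpha=\alpha_jH_{\alpha-e_j}$. The map $U:H_\alpha\mapsto w^\alpha$ is therefore unitary. On polynomials, it turns $\partial_j$ into $\partial_{w_j}$ and $\partial_k^*$ into $w_k$, hence $P$ into $-V$.

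To compare the domains, write $u=\sum_\ell u_\ell$ with $u_\ell\in E_\ell=U^{-1}\F_\ell$. The space $E_\ell$ is stable under $P$ and under its formal adjoint $P'=-\sum M_{jk}\partial_j^*\partial_k$. For $u\in D(P)$, the identity $(Pu,\varphi)_{L^2_\mu}=(u,P'\varphi)_{L^2_\mu}$ extends from test functions to polynomials $\varphi$, by truncation and dominated convergence. Taking $\varphi\in E_\ell$ gives $(Pu)_\ell=Pu_\ell$, so that $\sum\|Pu_\ell\|^2<+\infty$. Conversely, this last condition implies $u\in D(P)$, since $P$ is closed. Thus $UPU^{-1}=-\bigoplus V_\ell$. We also have $V=\bigoplus V_\ell$, because $V$ acts term by term on Taylor series.

For $\ell\geq1$, the maps $\partial_{w_j}:\F_\ell\to\F_{\ell-1}$ and $w_k:\F_{\ell-1}\to\F_\ell$ have norm $\sqrt\ell$, as one sees on monomials. This gives $\|V_\ell\|\leq K\ell$. Finally, $(e^{-tV_\ell}f)(w)=f(e^{-tM}w)$, and for any matrix $G$ the map $f\mapsto f(G\,\cdot)$ has norm $\|G\|^\ell$ on $\F_\ell$. Indeed, the singular value decomposition reduces this claim to the case of a diagonal matrix, for which the monomials are eigenvectors.
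\end{proof}

\subsection{Choice of the point of concentration}
The next lemma rests on a familiar fact: a commutator $[X,Y]$ has zero diagonal in any orthonormal eigenbasis of the Hermitian matrix $Y$.

\begin{lemma}\label{point}
Under either assumption of Theorem~\ref{blow}, there exists $v\in\CC^n$ such that $(Mv,v)=z$ and $|M^*v|<|Mv|$.
\end{lemma}

\begin{proof}
Write $z^{-1}M=X+iY$ with $X$ and $Y$ Hermitian, and set
$$A=M^*M-MM^*=2i|z|^2[X,Y].$$
We first check that
\begin{equation}\label{hyp}
A\neq0,\quad\text{and $Y$ has eigenvalues of both signs.}
\end{equation}

In case $(i)$, \eqref{M} and \eqref{lyap} give
$$A=[M+M^*,-M^*]=Q_\infty^{\frac12}[Q_\infty^{-1}Q,B^T]Q_\infty^{-\frac12}\neq0.$$
With $y=Q_\infty^{-1/2}x$, $\eta=Q_\infty^{1/2}\xi$ and $v=\frac12y-i\eta$, they also give
\begin{equation}\label{qM}
q(x,\xi)=\langle M\eta,\eta\rangle+\frac14\langle My,y\rangle+\frac i2\langle(M-M^T)y,\eta\rangle=(Mv,v).
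\end{equation}
Hence $|z|^2(Yv,v)=\im q-\lambda\re q$, which takes both signs since $m_-<\lambda<m_+$.

In case $(ii)$, the real matrix $M+M^*$ is singular. If $M$ were normal, $M+M^*$ would be positive definite, because the eigenvalues of $M$ have positive real parts. So $A\neq0$. Take $\zeta\in\R^n\setminus\{0\}$ with $M^*\zeta=-M\zeta$. As $M$ and $\zeta$ are real, $(M\zeta,\zeta)=0$, whence $(Y\zeta,\zeta)=0$. If $Y$ were semi-definite, this would force $Y\zeta=0$. But $Y\zeta=-i\re(z^{-1})M\zeta\neq0$. This proves \eqref{hyp}.

Let now $(\varepsilon_j)$ be an orthonormal basis of $\CC^n$ with $Y\varepsilon_j=\omega_j\varepsilon_j$. By \eqref{hyp}, we can choose $r_1,\dots,r_n>0$ such that $\sum_j\omega_jr_j^2=0$. The form $(Yv,v)$ then vanishes on the whole torus
$$v_\theta=\sum_{j=1}^nr_je^{i\theta_j}\varepsilon_j,\qquad\theta\in(\R/2\pi\mathbb Z)^n.$$
In this basis, $A$ is a non-zero matrix with zero diagonal. Therefore
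$$|Mv_\theta|^2-|M^*v_\theta|^2=(Av_\theta,v_\theta)=\sum_{j\neq k}r_jr_k(A\varepsilon_j,\varepsilon_k)e^{i(\theta_j-\theta_k)}$$
is a non-zero real trigonometric polynomial with mean zero, and we can fix $\theta$ at which it is positive. We have $(Mv_\theta,v_\theta)=sz$ with $s=(Xv_\theta,v_\theta)\in\R$, and
$$2s\re z=\big((M+M^*)v_\theta,v_\theta\big)>0.$$
The inequality is strict because $M+M^*\geq0$, so that equality would imply $M^*v_\theta=-Mv_\theta$, against the choice of $\theta$. Thus $s>0$, and $v=v_\theta/\sqrt s$ has the required properties.
\end{proof}

\begin{remark}
Under the identification \eqref{qM}, one has $|Mv|^2-|M^*v|^2=2\{\im q,\re q\}$. The lemma thus says that H\"ormander's condition $\{\re q,\im q\}<0$ holds at some point of $q^{-1}(z)$. In case $(ii)$, this fact is proved in \cite{OPP} by a different argument, which follows a vector of $\operatorname{Ker}Q$ along the flow $e^{tB^T}$ and is therefore not available in case $(i)$.
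\end{remark}

\subsection{Decay of the matrix exponential}
The short-time bound \eqref{short} below is the classical estimate of the controllability Gramian; see Seidman \cite{S}, and \cite{AV2,ASS,HPV} for versions in the present context.

\begin{lemma}\label{decay}
There exists $C_0>0$ such that
$$\forall\ell\geq1,\quad\int_0^{+\infty}\|e^{-tM}\|^\ell dt\leq C_0\ell^{-\delta}.$$
\end{lemma}

\begin{proof}
Let $\eta\in\R^n$ be a unit vector and $\xi=Q_\infty^{-1/2}\eta$. Differentiating $|e^{-tM^T}\eta|^2$ and using \eqref{M} and \eqref{lyap}, we find
$$1-|e^{-tM^T}\eta|^2=t\int_0^1|Q^{\frac12}e^{stB^T}\xi|^2ds.$$
We expand the exponential to order $k_0$, and use the equivalence of norms on vector-valued polynomials in $s$ of degree at most $k_0$. For $0\leq t\leq1$, this yields
$$\Big(\int_0^1|Q^{\frac12}e^{stB^T}\xi|^2ds\Big)^{\frac12}\geq c_1\sum_{j=0}^{k_0}t^j|Q^{\frac12}(B^T)^j\xi|-c_2t^{k_0+1}\geq c_3t^{k_0}-c_2t^{k_0+1},$$
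where the last inequality comes from \eqref{kalman}, and the positive constants do not depend on $\eta$. Hence there exist $t_0,\gamma>0$ such that
\begin{equation}\label{short}
\|e^{-tM}\|=\|e^{-tM^T}\|\leq\exp(-\gamma t^{2k_0+1}),\qquad0\leq t\leq t_0.
\end{equation}
Set $T=t_0\ell^{-\delta}$ and $\rho=\exp(-\gamma t_0^{2k_0+1})<1$. Then $\|e^{-TM}\|^\ell\leq\rho$. Since $e^{-tM}$ is a contraction semigroup, $\|e^{-tM}\|^\ell\leq\rho^j$ for $t\geq jT$, $j\in\N$. The integral is therefore at most $T/(1-\rho)$, and we may take $C_0=t_0/(1-\rho)$.
\end{proof}

\end{document}
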